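\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GG}{\mathfrak G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lead}{lt}

\begin{document}

\title[Conjugacy of Cartan subalgebras by leading terms]
{A leading term proof of the conjugacy of Cartan subalgebras
for affine Kac--Moody Lie algebras}
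\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the maximal diagonalizable subalgebras of an
affine Kac--Moody Lie algebra, split or twisted, are conjugate under the
simply connected loop group. A diagonalizable subalgebra grades the loop
algebra, and the leading terms of the standard Borel subalgebra span an
invariant Borel subalgebra. Beyond this observation the proof needs only
the Euclidean algorithm and the basic structure of finite dimensional
split groups.
\end{abstract}

\maketitle

\section{Introduction}

The root system of a split simple Lie algebra is defined by choosing a
split Cartan subalgebra, and Chevalley's conjugacy theorem says that the
choice does not matter. For a Kac--Moody Lie algebra the corresponding
objects are the maximal diagonalizable subalgebras, or MADs. Peterson and
Kac \cite{PK} proved that they are conjugate in the symmetrizable case.
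Their proof, of which there are accounts in \cite{Kmr} and \cite{MP}, uses
integrable highest weight modules, the quadratic equations of the orbit of
a highest weight vector, and the Birkhoff decomposition of the Kac--Moody
group.

An affine algebra is a loop algebra enlarged by a central element and a
derivation, and this makes a second approach possible. Conjugacy for loop
algebras was obtained by means of torsors in \cite{P} and \cite{CGP}.
Taking this as their starting point, Chernousov, Egorov, Gille and Pianzola
\cite{CEGP} proved conjugacy for the affine algebras themselves. They
determine which automorphisms lift, analyse the weights of an element
involving the derivation, bound the dimension of a MAD from below, and
then repeat the analysis in a centralizer.

This paper gives a direct proof of the main theorem of \cite{CEGP}
(Theorem~\ref{main} below). A diagonalizable subalgebra $\fm$ grades the
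split loop algebra by its weights. We order the weights and take the
leading terms of the elements of the standard Borel subalgebra. Over the
field of rational functions they span a Borel subalgebra stable under
$\fm$ (\S\ref{leading}). Taking a weight zero component in it gives a
conjugate of a constant regular element which is killed by $\fm$
(\S\ref{zero}), and the theorem follows at once. The argument makes no
distinction between subalgebras that involve the derivation and those that
do not, so conjugacy for loop algebras is a corollary rather than an
input. No highest weight modules, buildings or invariant form on the affine
algebra are needed. The only trace of cohomology is a computation with the
monomials $as^n$, which is vacuous in the split case.

Several ingredients are borrowed. Looking first for an invariant Borel
subalgebra is the classical strategy, also followed in \cite{PK}. Passing
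to leading terms is the basic device of Gr\"obner theory
\cite[Ch.~15]{E}. The shift of weights under multiplication by the loop
variable is used in \cite[\S9]{CEGP}. Concluding by means of a regular
element, whose stabilizer is a torus with trivial cohomology, follows
Pianzola's treatment of regular MADs \cite[Theorem~1(ii)(a)]{P}. What we
add is the use of leading terms to produce this regular element.

\section{Affine Kac--Moody Lie algebras and their groups}\label{setup}

Throughout, $k$ is an algebraically closed field of characteristic $0$ and
$\fg$ is a finite dimensional simple Lie algebra over $k$. Fix a Cartan
subalgebra $\fh$, a Borel subalgebra $\fb=\fh\oplus\fn$ with simple roots
$\alpha_1,\dots,\alpha_\ell$, and root vectors $X_\alpha$ belonging to a
Chevalley basis. Put
$$
S=k[s^{\pm1}],\qquad F=k(s),\qquad \partial=s\,\frac{d}{ds}.
$$
For a $k$-space $V$ we write $V_S=V\otimes_kS$, and similarly for other
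$k$-algebras.

\smallskip
\noindent{\bf Split case.}
Let $L=\fg_S$ and $\widehat L=L\oplus kc\oplus kd$. In $\widehat L$ the
element $c$ is central, $[d,y]=\partial y$ for $y\in L$, and
$$
[X\otimes s^p,Y\otimes s^q]_{\widehat L}
=[X,Y]\otimes s^{p+q}+p\,\langle X,Y\rangle\,\delta_{0,p+q}\,c,
$$
where $\langle\,,\rangle$ is the Killing form. From now on brackets of
elements of $L$ are taken in $L$. An element $x=y+ac+bd$ of $\widehat L$,
with $y\in L$ and $a,b\in k$, acts on the subquotient
$(L\oplus kc)/kc=L$ by the derivation
$$
D_x=\ad y+b\,\partial .
$$
The same formula defines $D_x$ on $\fg_F$. Writing $\delta(x)=b$ we have
\begin{equation}\label{leibniz}
D_x(fv)=fD_x(v)+\delta(x)\,\partial(f)\,v\qquad(f\in F,\ v\in\fg_F).
\end{equation}

\smallskip
\noindent{\bf Twisted case.}
Let $\sigma$ be a diagram automorphism of $\fg$, that is, one which
permutes the $X_{\alpha_i}$ and, in the same way, the $X_{-\alpha_i}$. Its
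order $m$ is $1$, $2$ or $3$. Let $\zeta\in k$ be a primitive $m$-th root
of unity, let $\gamma$ be the $k$-automorphism $s\mapsto\zeta s$ of $S$
and $F$, and let $R=S^\gamma=k[t^{\pm1}]$ with $t=s^m$. Then
$\theta=\sigma^{-1}\otimes\gamma$ acts on $L$ and $\fg_F$, and we set
$$
\cL=L^\theta,\qquad
\widehat\cL=\cL\oplus kc\oplus kd\subset\widehat L,\qquad
\cH=\fh^\sigma\oplus kc\oplus kd.
$$
Up to isomorphism the algebras $\widehat\cL$ are exactly the affine
Kac--Moody Lie algebras, and $\cH$ is the standard Cartan subalgebra
\cite[Theorems 7.4 and 8.3]{Kac}. The split case is $m=1$.

Decomposing $\fg$ into eigenspaces of $\sigma$ shows that
$L=\sum_js^j\cL$. Also, $\theta D_x\theta^{-1}=\ad\theta(y)+b\,\partial$
and $L$ has trivial centre. Hence for $x\in\widehat L$
\begin{equation}\label{criterion}
x\in\widehat\cL\iff D_x\text{ commutes with }\theta .
\end{equation}

A subalgebra $\fm\subset\widehat\cL$ is {\it diagonalizable} if
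$\widehat\cL$ is spanned by common eigenvectors of $\ad\fm$. A {\it MAD}
is a subalgebra maximal with this property. The formulas above show that
$\cH$ is diagonalizable.

\smallskip
\noindent{\bf The groups.}
Let $G$ be the simply connected $k$-group with Lie algebra $\fg$. Let
$T$, $U$ and $B=TU$ correspond to $\fh$, $\fn$ and $\fb$, and let
$B^-=TU^-$ be the opposite Borel subgroup, with Lie algebra $\fb^-$. We
abbreviate $\Ad(g)v$ to $gv$. Recall that $B\cap B^-=T$, that
$B(S)=T(S)U(S)$, that the simple coroots $\alpha_i^\vee$ identify $T(S)$
with $(S^\times)^\ell$, and that $U(S)$ is generated by the root elements
$x_\alpha(f)=\exp(X_\alpha\otimes f)$ with $\alpha>0$, $f\in S$. Let
$\varphi_i:\SL_2\to G$ be the homomorphism attached to $\alpha_i$. We use
the following textbook facts, valid for any field $K\supset k$ (see
\cite[\S\S14, 21]{B}, \cite[\S3]{St} and \cite[16.4]{H}).

\begin{itemize}
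\item[(G1)] The sets $\varphi_i(\SL_2(K))B(K)$ are subgroups, and they
generate $G(K)$.
\item[(G2)] Fix representatives $n_w\in G(k)$ of the Weyl group. Each coset
in $G(K)/B(K)$ contains exactly one element of the form $un_w$ with
$u\in(U\cap n_wU^-n_w^{-1})(K)$. The stabilizers of $\fb_K$ and $\fb_K^-$
in $G(K)$ are $B(K)$ and $B^-(K)$.
\item[(G3)] If $K$ is algebraically closed, every solvable subalgebra of
$\fg_K$ lies in a $G(K)$-conjugate of $\fb_K$.
\end{itemize}

The automorphism $\sigma$ lifts to $G$. So $\theta$ acts on $G(S)$,
preserves $T(S)$, and satisfies $\theta(gv)=\theta(g)\theta(v)$. The
simply connected $R$-group $\GG$ with Lie algebra $\cL$ is the descent of
$G_S$ defined by $\theta$. We need only its group of points, which is
$$
\GG(R)=G(S)^\theta .
$$
Since $\cL$ is the quotient of $[\widehat\cL,\widehat\cL]=\cL\oplus kc$ by
its centre, there is a canonical homomorphism
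$\Aut_k(\widehat\cL)\to\Aut_k(\cL)$. As in \cite{CEGP}, we let
$\widehat\GG(R)$ be the inverse image of $\Ad\GG(R)$.

\section{The action of $G(S)$}

The three lemmas of this section are known, and we include their proofs
for completeness. The first is in \cite[\S8]{St}. Lifting by exponentials,
as in the third, is also used in \cite[\S6]{CEGP} and \cite[\S1]{CNPY}.

\begin{lemma}\label{iwasawa}
One has $G(F)=G(S)B(F)$, and $G(S)$ is generated by the root elements
$x_\alpha(f)$, $f\in S$.
\end{lemma}

\begin{proof}
Let $E\subset G(S)$ be the subgroup they generate. As $S$ is Euclidean,
$\SL_2(S)$ is generated by elementary matrices and is transitive on
$\mathbb P^1(F)$. By the first property $E$ contains each
$\varphi_i(\SL_2(S))$, hence $T(S)$, hence $B(S)$. By the second, the
group $P_i=\varphi_i(\SL_2(F))B(F)$ lies in $EB(F)$. Therefore
$EB(F)P_i=EP_i\subset EB(F)$ for all $i$, and (G1) gives $G(F)=EB(F)$.
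Intersecting with $G(S)$ we get $G(S)=EB(S)=E$.
\end{proof}

\begin{lemma}\label{borel}
If $\fp$ is a solvable $F$-subalgebra of $\fg_F$ with
$\dim_F\fp\ge\dim_k\fb$, then $\fp=g\fb_F$ for some $g\in G(S)$.
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of $F$. By (G3), the dimension hypothesis
and (G2), we have $\fp\otimes_FK=un_w\fb_K$ for a unique $un_w$ as in
(G2). By uniqueness $un_w$ is fixed by ${\rm Gal}(K/F)$, so it lies in
$G(F)=G(S)B(F)$.
\end{proof}

\begin{lemma}\label{lift}
For every $g\in G(S)$ there is an automorphism $\hat g$ of $\widehat L$
which fixes $c$, preserves $L\oplus kc$ and induces $\Ad(g)$ on $L$. It
satisfies
\begin{equation}\label{equivariance}
D_{\hat g(x)}=g\,D_x\,g^{-1}\quad\text{on }L\qquad(x\in\widehat L).
\end{equation}
If $g\in\GG(R)$, then $\hat g$ restricts to an element of
$\widehat\GG(R)$.
\end{lemma}

\begin{proof}
The inner derivation of $\widehat L$ defined by $X_\alpha\otimes f$ has
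image in $L\oplus kc$, kills $c$ and is nilpotent on $(L\oplus kc)/kc$. It
is therefore nilpotent, and its exponential is a lift of $x_\alpha(f)$. By
Lemma~\ref{iwasawa} every $g$ has a lift. Formula \eqref{equivariance}
holds because $\hat g$ preserves brackets. If $\theta(g)=g$ then $\Ad(g)$
commutes with $\theta$, so $\hat g(\widehat\cL)=\widehat\cL$ by
\eqref{criterion} and \eqref{equivariance}.
\end{proof}

\section{Weights and leading terms}\label{leading}

In this section and the next, $\fm$ is a $k$-subspace of $\widehat\cL$
satisfying the following condition:
\begin{equation}\tag{$*$}\label{star}
\cL\text{ is spanned over $k$ by common eigenvectors of the }D_x,\
x\in\fm .
\end{equation}
Every diagonalizable subalgebra of $\widehat\cL$ satisfies it, since $\cL$
is a subquotient of the $\fm$-module $\widehat\cL$.

For $\lambda\in\fm^*$ let
$L_\lambda=\{v\in L\mid D_xv=\lambda(x)v\text{ for all }x\in\fm\}$. By
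\eqref{leibniz} we have $s^jL_\lambda=L_{\lambda+j\delta}$ for all
$j\in\mathbb Z$; the restriction of $\delta$ to $\fm$ may or may not be
zero. Since $L=\sum_js^j\cL$, and since the $D_x$ are derivations commuting
with $\theta$, we obtain
\begin{equation}\label{grading}
L=\bigoplus_{\lambda\in\fm^*}L_\lambda,\qquad
[L_\lambda,L_\mu]\subset L_{\lambda+\mu},\qquad
\theta(L_\lambda)=L_\lambda .
\end{equation}
Elements of the spaces $L_\lambda$ are called {\it homogeneous}, and
$v_\lambda$ denotes the component of $v\in L$ in $L_\lambda$.

Choose a total order on $\fm^*$ compatible with addition, for instance the
lexicographic order for an ordered $\mathbb Q$-basis. The {\it leading
term} $\lead(v)$ of a nonzero $v\in L$ is its nonzero component of largest
weight. For a $k$-subspace $V\subset L$, let $\lead(V)$ be the $k$-span of
the leading terms of its nonzero elements.

\begin{proposition}\label{key}
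There exists $g\in G(S)$ such that $g\fb_S$ is stable under $\theta$ and
under $D_x$ for all $x\in\fm$.
\end{proposition}

\begin{proof}
Let $\fp\subset\fg_F$ be the $F$-span of $\lead(\fb_S)$. It is spanned by
homogeneous elements, so by \eqref{leibniz} it is stable under the $D_x$.
It is stable under $\theta$ because $\theta$ preserves $\fb_S$ and
commutes with $\lead$. It suffices to check that Lemma~\ref{borel} applies
to $\fp$, for then $g\fb_S=\fp\cap L$ is stable too.

By \eqref{grading}, the bracket $[\lead(v),\lead(w)]$ is either zero or
the leading term of $[v,w]$. Thus
$[\lead(V),\lead(V)]\subset\lead([V,V])$ for every subspace $V$. Applying
this to the derived series of $\fb_S$ shows that $\lead(\fb_S)$ is a
solvable $k$-subalgebra. Hence $\fp$ is a solvable $F$-subalgebra.

Choose homogeneous elements $v_1,\dots,v_q\in L$ whose classes form an
$F$-basis of $\fg_F/\fp$, and let $C=\sum_iSv_i$, so that $C\cap\fp=0$.
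The space $C$ is spanned over $k$ by the homogeneous elements $s^jv_i$, so
it contains the leading term of each of its nonzero elements. A nonzero
element of $C\cap\fb_S$ would therefore have its leading term in
$C\cap\fp=0$. Thus $C\cap\fb_S=0$, and clearing denominators gives
$(\sum_iFv_i)\cap\fb_F=0$. It follows that
$\dim_k\fb\le\dim_k\fg-q=\dim_F\fp$.
\end{proof}

\section{A regular element of weight zero}\label{zero}

Let $h\in\fh$ be defined by $\alpha_i(h)=1$ for all $i$. Then
$\theta(h)=h$, $\partial h=0$, and $\ad h$ multiplies $X_\alpha$ by the
height of $\alpha$. Our goal is to find a $\GG(R)$-conjugate of $h$ of
weight zero. We need a classical description of the orbit of $h$ under
$B$, and a form of Hilbert's Theorem~90.

\begin{lemma}\label{orbit}
One has $B(S)h=h+\fn_S$, and the stabilizer of $h$ in $G(S)$ is $T(S)$.
\end{lemma}

\begin{proof}
Clearly $B(S)h\subset h+\fn_S$. Let $n\in\fn_S$ involve only heights
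$\ge j$, where $j\geq 1$, and let $n'$ be its part of height $j$. Since
$[n'/j,h]=-n'$, the element $\exp(n'/j)\in U(S)$ takes $h+n$ to $h$ plus
terms of height $>j$. After finitely many such steps we reach $h$.
An element fixing $h$ preserves the eigenspaces of $\ad h$, hence $\fb_F$
and $\fb_F^-$. By (G2) it lies in $B\cap B^-=T$.
\end{proof}

\begin{lemma}\label{hilbert}
If $z\in T(S)$ has norm $z\,\theta(z)\cdots\theta^{m-1}(z)=1$, then
$z=\tau\,\theta(\tau)^{-1}$ for some $\tau\in T(S)$.
\end{lemma}

\begin{proof}
We have $\theta(\alpha_i^\vee(u))=\alpha_{\pi(i)}^\vee(\gamma(u))$ for a
permutation $\pi$ whose orbits have length $m$ or $1$. The elements
$\tau\,\theta(\tau)^{-1}$ have norm $1$ and form a subgroup, modulo which
$\theta$ acts trivially. We may therefore assume that
$z=\prod_{i\in I}\alpha_i^\vee(u_i)$, where $I$ contains one index from
each orbit. If the orbit of $i\in I$ has length $m$, the $i$-th coordinate
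of the norm of $z$ is $u_i$, so $u_i=1$. If $\pi(i)=i$, then
$u_i\gamma(u_i)\cdots\gamma^{m-1}(u_i)=1$. Writing the unit $u_i$ as
$as^n$ we find $n=0$ and $a^m=1$. Thus $u_i=\zeta^{-j}$ for some $j$, and
$\alpha_i^\vee(u_i)=\tau\,\theta(\tau)^{-1}$ with
$\tau=\alpha_i^\vee(s^j)$.
\end{proof}

\begin{proposition}\label{regular}
There exists $g\in\GG(R)$ such that $D_x(gh)=0$ for all $x\in\fm$.
\end{proposition}

\begin{proof}
Take $g\in G(S)$ as in Proposition~\ref{key}, and put
$$
N=g\fn_S,\qquad A=gh+N=gB(S)h .
$$

\noindent{\it Step $1$: $\theta(A)=A$, and $D_x(A)\subset N$ for
$x\in\fm$.}
Since $\theta(g)\fb_S=\theta(g\fb_S)=g\fb_S$, the element
$g^{-1}\theta(g)$ lies in $B(F)\cap G(S)=B(S)$. Hence
$\theta(A)=\theta(g)(h+\fn_S)=\theta(g)B(S)h=A$.

By \eqref{equivariance}, $g^{-1}D_xg=\ad y+b\,\partial$ for some $y\in L$
and $b\in k$. This operator preserves $\fb_S$. Applying it to $h$ gives
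$[y,h]\in\fb_S$, so $y\in\fb_S$. Consequently it maps $h+\fn_S$ into
$\fn_S$, which is the second assertion.

\smallskip
\noindent{\it Step $2$: $A$ contains a $\theta$-fixed element of weight
zero.}
The barycentre $v=\frac1m\sum_{j=0}^{m-1}\theta^j(gh)$ lies in the affine
space $A$ and is fixed by $\theta$. By Step~1 the space $N=A-A$ is stable
under $\fm$, so it contains the weight components of its elements. Since
$$
\sum_\lambda\lambda(x)v_\lambda=D_xv\in N\qquad\text{for all }x\in\fm,
$$
we get $v_\lambda\in N$ for all $\lambda\ne0$. Therefore $v_0\in A$, and
$\theta(v_0)=v_0$ by \eqref{grading}.

\smallskip
\noindent{\it Step $3$: descent to $R$.}
Multiplying $g$ on the right by an element of $B(S)$, we may assume that
$v_0=gh$. Then $\theta(g)h=gh$, so $z=g^{-1}\theta(g)$ lies in $T(S)$ by
Lemma~\ref{orbit}. Its norm is $g^{-1}\theta^m(g)=1$. With $\tau$ as in
Lemma~\ref{hilbert} we have $\theta(g\tau)=gz\,\theta(\tau)=g\tau$ and
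$g\tau h=v_0$. Thus $g\tau$ is the required element.
\end{proof}

\section{Conjugacy of MADs}

\begin{theorem}\label{main}
Every diagonalizable subalgebra of $\widehat\cL$ is conjugate under
$\widehat\GG(R)$ to a subalgebra of $\cH$. In particular $\cH$ is a MAD,
and every MAD of $\widehat\cL$ is conjugate to $\cH$ under
$\widehat\GG(R)$.
\end{theorem}

\begin{proof}
Let $\fm\subset\widehat\cL$ be any subspace satisfying \eqref{star}. Take
$g\in\GG(R)$ as in Proposition~\ref{regular} and its lift $\hat g$ as in
Lemma~\ref{lift}. We show that $\hat g^{-1}(\fm)\subset\cH$.

Let $x\in\fm$ and write $\hat g^{-1}(x)=y+ac+bd$ with $y\in\cL$. The
operator $\ad y+b\,\partial=g^{-1}D_xg$ kills $h$. Hence $[y,h]=0$, that
is, $y\in\fh_S$. The operator therefore preserves each subspace
$X_{\alpha_i}\otimes S$. It is diagonalizable on $L$ by \eqref{grading},
so it has an eigenvector $X_{\alpha_i}\otimes f$ in this subspace, with
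eigenvalue $\kappa\in k$, say. This means that
$$
\alpha_i(y)\,f=\kappa f-b\,\partial f,\qquad 0\ne f\in S,
$$
where $\alpha_i$ is extended $S$-linearly. Every power of $s$ occurring on
the right occurs in $f$. Comparing the highest and the lowest powers on
the two sides, we see that the Laurent polynomial $\alpha_i(y)$ is
constant. As this holds for all $i$, we have
$y\in\fh\cap\cL=\fh^\sigma$. This proves the first assertion.

It follows that no diagonalizable subalgebra has dimension larger than
$\dim\cH$, so $\cH$ is a MAD. If $\fm$ is a MAD, then so is
$\hat g^{-1}(\fm)\subset\cH$, and equality holds.
\end{proof}

The conjugacy theorem for loop algebras, which \cite{CEGP} takes from
\cite{CGP}, has been proved along the way.

\begin{corollary}
Every diagonalizable subalgebra $\fm$ of the $k$-Lie algebra $\cL$ is
conjugate under $\GG(R)$ to a subalgebra of $\fh^\sigma$.
\end{corollary}

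\begin{proof}
As a subspace of $\widehat\cL$, the algebra $\fm$ satisfies \eqref{star}.
The preceding proof gives $g\in\GG(R)$ with
$\hat g^{-1}(\fm)\subset\cH\cap(\cL\oplus kc)=\fh^\sigma\oplus kc$. Now
reduce modulo $kc$.
\end{proof}

\begin{remark}
In \cite{CEGP} the subalgebra $\cH$ is built from an arbitrary Cartan
subalgebra of $\fg^\sigma$ in place of $\fh^\sigma$. This changes nothing.
These Cartan subalgebras are conjugate under $G(k)^\sigma\subset\GG(R)$,
which acts on $\widehat\cL$ fixing $c$ and $d$.
\end{remark}

\begin{thebibliography}{CNPY}

\bibitem[B]{B} A. Borel, {\it Linear algebraic groups}, 2nd ed., Graduate
Texts in Mathematics 126, Springer, 1991.

\bibitem[CEGP]{CEGP} V. Chernousov, V. Egorov, P. Gille and A. Pianzola,
{\it A cohomological proof of Peterson--Kac's theorem on conjugacy of
Cartan subalgebras for affine Kac--Moody Lie algebras}, arXiv:1205.0669.

\bibitem[CGP]{CGP} V. Chernousov, P. Gille and A. Pianzola, {\it Conjugacy
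theorems for loop reductive group schemes and Lie algebras},
arXiv:1109.5236.

\bibitem[CNPY]{CNPY} V. Chernousov, E. Neher, A. Pianzola and U. Yahorau,
{\it On conjugacy of Cartan subalgebras in extended affine Lie algebras},
Adv. Math. {\bf 290} (2016), 260--292.

\bibitem[E]{E} D. Eisenbud, {\it Commutative algebra with a view toward
algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[H]{H} J. E. Humphreys, {\it Introduction to Lie algebras and
representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[Kac]{Kac} V. G. Kac, {\it Infinite dimensional Lie algebras},
3rd ed., Cambridge University Press, 1990.

\bibitem[Kmr]{Kmr} S. Kumar, {\it Kac--Moody groups, their flag varieties
and representation theory}, Progress in Mathematics 204, Birkh\"auser,
2002.

\bibitem[MP]{MP} R. V. Moody and A. Pianzola, {\it Lie algebras with
triangular decompositions}, Wiley, 1995.

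\bibitem[P]{P} A. Pianzola, {\it Locally trivial principal homogeneous
spaces and conjugacy theorems for Lie algebras}, arXiv:math/0304068.

\bibitem[PK]{PK} D. H. Peterson and V. G. Kac, {\it Infinite flag
varieties and conjugacy theorems}, Proc. Natl. Acad. Sci. USA {\bf 80}
(1983), 1778--1782.

\bibitem[St]{St} R. Steinberg, {\it Lectures on Chevalley groups}, Yale
University, 1967.

\end{thebibliography}

\end{document}
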